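\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\G{\mathcal G}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\pf{\noindent{\bf Proof.}\ }
\def\eop{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Nonzero $H^1$ Solutions of the Unforced Steady Navier-Stokes Equations in Bounded Domains of Dimension $n\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any smooth bounded domain in $\R^n$, $n\geq5$, can be perforated by a sequence of balls of arbitrarily small total surface area so that the steady Navier-Stokes equations, with zero force and no-slip boundary condition, have a nonzero weak solution with finite Dirichlet integral. For $n=5$ the boundary and the solution are smooth except at one point. Thus uniqueness for small data and the energy inequality, which hold in every bounded domain when $n\le4$, can both fail in every higher dimension.
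\end{abstract}

\section{Introduction}

We study the steady incompressible Navier-Stokes equations in a bounded domain $\Omega\subset\R^n$:
\begin{equation}\label{SNS}
{\rm(SNS)}\qquad -\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
Our starting point is the boundary regularity theory of Liu-Wang \cite{LW} for $n=6$. It concerns suitable weak solutions, for which a local energy inequality is assumed. We ask whether an energy inequality follows from the equations. The simplest form of the question is this: if $f=0$, must a weak solution with finite Dirichlet integral vanish?

Let us first review what is known. The method of Leray \cite{Le} gives a weak solution in every bounded domain, in every dimension and with no condition on the boundary. If $n\le4$, then $H^1_0\subset L^4$. Hence every weak solution satisfies the energy equality, and it is unique for small $f$, again in every bounded domain; see \cite{Ga}. Regularity for $n=4$ is due to Gerhardt \cite{Ge}.

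For $n\ge5$ the energy is supercritical. Partial regularity of suitable weak solutions was proved by Struwe \cite{St1} and Kang \cite{Ka} for $n=5$, and by Dong-Strain \cite{DS}, Dong-Gu \cite{DG} and Liu-Wang \cite{LW} for $n=6$. Particular regular solutions were constructed by Frehse-R\r{u}\v{z}i\v{c}ka \cite{FR1,FR2}, Struwe \cite{St2} and Li-Yang \cite{LY}, and recently in all dimensions, on $\R^n$ and the torus, by Wang-Yang \cite{WY}. None of these results applies to an arbitrary weak solution.

In the opposite direction, Luo \cite{Lu} used convex integration to find nonzero unforced solutions on the torus for $n\ge4$, in $H^\beta$ with $\beta<1/200$. For later constructions see Cheskidov-Hou \cite{CH} and Zhao \cite{Zh}. These constructions do not reach $H^1$. To our knowledge the question above has remained open for every $n\geq5$. In this paper we answer it in the negative.

\begin{Definition}
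Let $V(\Omega)$ be the closure in $H^1$ of the divergence free fields in $C_c^\infty(\Omega)$. A weak solution of \eqref{SNS} with $f=0$ is a field $u\in V(\Omega)$ such that
$$\int_\Omega\nabla u:\nabla\phi\,dx=\int_\Omega u\otimes u:\nabla\phi\,dx$$
for all divergence free $\phi\in C_c^\infty(\Omega)$.
\end{Definition}

Throughout the paper, $\Sigma$ is a point if $n=5$ and a round sphere of dimension $n-5$ if $n\ge6$. Our main result is the following.

\begin{Theorem}\label{main}
Let $n\ge5$ and let $\Omega_0\subset\R^n$ be a smooth bounded domain. There exist $\Sigma\subset\Omega_0$ and disjoint closed balls $B_i\subset\Omega_0\setminus\Sigma$, accumulating only on $\Sigma$ and of arbitrarily small total surface area, such that in
$$\Omega=\Omega_0\setminus\Big(\Sigma\cup\bigcup_iB_i\Big)$$
the problem \eqref{SNS} with $f=0$ has a weak solution $u\not\equiv0$. This solution is smooth in $\overline\Omega\setminus\Sigma$, vanishes on $\partial\Omega\setminus\Sigma$, and does not belong to $L^4(\Omega)$.
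\end{Theorem}

\begin{Remark}
The range $n\ge5$ is sharp. The solution violates the energy inequality $\int|\nabla u|^2\le\int f\cdot u$, and therefore it violates the local energy inequality of \cite{LW} near $\Sigma$. Since $u\in V(\Omega)$, where the Stokes problem is uniquely solvable, the effect is nonlinear. It differs from the linear nonuniqueness found by Heywood \cite{He} in unbounded domains. We do not settle the question for domains whose boundary is smooth everywhere, nor the full regularity of suitable weak solutions.
\end{Remark}

\begin{Theorem}\label{time}
In the domain of Theorem \ref{main}, the unforced time-dependent Navier-Stokes equations have two different weak solutions in $L^\infty(0,T;L^2)\cap L^2(0,T;V(\Omega))$ with the same initial datum.
\end{Theorem}

\begin{Remark}
Theorem \ref{time} is immediate from Theorem \ref{main}. One solution is the steady field $u$. The other is Hopf's solution \cite{Ho} with datum $u$, which satisfies the energy inequality and so is not steady.
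\end{Remark}

Theorem \ref{main} will be deduced from the existence of a flow on which the only force is a friction.

\begin{Proposition}\label{model}
Let $n\ge5$ and $0<\alpha<1$. There exist a smooth bounded domain $D\supset\Sigma$, a divergence free field $u_*\in H^1_0(D)\cap C^{1,1}_{loc}(\overline D\setminus\Sigma)$ and $p_*\in C^{0,1}_{loc}(\overline D\setminus\Sigma)$ such that
$g=-\Delta u_*+u_*\cdot\nabla u_*+\nabla p_*$
has the following properties.

(i) On compact subsets of $\overline D\setminus\Sigma$, both $|g|$ and $|u_*|/\dist(x,\partial D)$ have positive lower bounds, and
\begin{equation}\label{angle}
\Big|\frac g{|g|}+\frac{u_*}{|u_*|}\Big|\le\alpha\quad\hbox{a.e. in }D.
\end{equation}

(ii) $\int_D(|\nabla u_*|^2+|g||u_*|)\,dx<\infty$.

(iii) There are divergence free fields $Y_m\in H^1_0(D)\cap C^{1,1}_{loc}(D\setminus\Sigma)$, equal to $u_*$ near $\Sigma$ and with supports shrinking to $\Sigma$, such that $|Y_m|\le C|u_*|$ and $\|\nabla Y_m\|_{L^2}\to0$.
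\end{Proposition}

\begin{Remark}
The flow $u_*$ is an infinite chain of ejector pumps issuing from $\Sigma$. In one stage, a jet with flux $Q$ and head pressure $k$ takes in an equal flux of fluid at rest. The two streams are accelerated to the speed $(k/\ep)^{1/2}$, mixed, and decelerated. Their speeds are almost equal when they mix, so the outgoing jet has flux $2Q$ and head $(1-O(\ep))k/2$. With summable $\ep$, a positive power $Qk$ leaves $\Sigma$ while the total dissipation is finite. A jet of unit power and radius $\delta$ has Reynolds number $\delta^{(4-n)/3}$, which explains the condition $n\geq5$.

The friction is then produced by small balls, one shell at a time. Unique continuation lets us move each error into the part of the friction that has not yet been replaced.

Relaxing the equations by a force opposing the motion is an idea of Scheffer \cite{Sc}. The passage from obstacles to friction is Brinkman's law; we use the test function method of Cioranescu-Murat and Allaire \cite{CM,Al} and a form of the method of reflections \cite{HV}. Anisotropic particles are treated in \cite{HMS}. The von Mises variables and the Falkner-Skan type layer of Section 4 come from boundary layer theory \cite{Sch}, and the mixing is a form of Taylor dispersion \cite{Ta}.
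\end{Remark}

Section 2 contains the lemmas on the Stokes operator. In Section 3 we derive Theorem \ref{main} from Proposition \ref{model}. The proposition is proved for $n=5$ in Section 4, and for $n\ge6$ in Section 5.

\section{Notation and technical lemmas}

Fix $q>n$. We use the interior and boundary $L^r$ estimates for the Stokes system and the Bogovskii operator $\mathcal B$; see \cite{Ga}. The fundamental Stokes tensor is $\mathcal U(x)=c_n|x|^{2-n}(I+(n-2)|x|^{-2}x\otimes x)$.

Let $O\subset\Omega_0$ be a finite union of disjoint smooth domains. Let $K\ge0$ be a measurable symmetric matrix field with $|K|\le C/\dist(x,\partial O)$. We denote by $S_{O,K}F$ the solution $v\in V(O)$, extended by zero, of
$$\int(\nabla v:\nabla\phi+Kv\cdot\phi)=\int F:\nabla\phi\qquad\hbox{for all }\phi\in V(O).$$
By Hardy's inequality, $K:W_0^{1,r}\to W^{-1,r}$ is compact. The Fredholm alternative and duality then show that $S_{O,K}:L^r\to W^{1,r}_0(O)$ is bounded for $1<r<\infty$.

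We write $S_h\to S$ for convergence in the operator norm from $L^q(\Omega_0)$ to $L^{2q}(\Omega_0)$. By interpolation, $S_h\to S=S_{O,K}$ holds provided that
\begin{equation}\label{crit}
\|S_hF\|_\infty\le C\|F\|_q,\qquad\hbox{and}\qquad S_hF_h\to SF\hbox{ in }L^2\ \hbox{ whenever }F_h\rightharpoonup F\hbox{ in }L^q.
\end{equation}
The part of $K$ in $\{\dist(x,\partial O)<t\}$ has norm $O(t)$ from $W^{1,q}_0$ to $W^{-1,q}$, again by Hardy's inequality. So {\it erasing $K$ near $\partial O$ changes $S_{O,K}$ arbitrarily little}.

For a finite union $T$ of disjoint closed balls and $e\in\R^n$, let $W^e$ be the decaying Stokes flow outside $T$ which equals $e$ on $T$. The total force exerted on the fluid is $M(T)e$, where $M(T)$ is symmetric and positive definite.

\begin{Lemma}\label{shapes}
There are $\alpha_0\in(0,1/2)$ and finitely many sets $T_l\subset\{|x|<1\}$, each a union of two balls, such that every matrix of the convex cone
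$$\mathcal C=\{k(I+E):\ k\ge0,\ E=E^T,\ |E|\le\alpha_0\}$$
is a combination of the $M(T_l)$ with nonnegative coefficients depending linearly on the matrix.
\end{Lemma}

\pf A unit ball has $M=mI$. Take two unit balls whose centers differ by $Le_1$. Write $W^e=\mathcal U*f_1+\mathcal U*f_2$, where $f_i$ is supported on the $i$-th ball and has total $F_i$. On the first ball, pair the identity $\mathcal U*f_1=e-\mathcal U*f_2$ with the force distribution of a single ball. This gives $F_1=m(e-\mathcal U(Le_1)F_2)+O(L^{1-n})$, and likewise for $F_2$. Hence
$$M=2m\big(I-m\,\mathcal U(Le_1)\big)+O(L^{1-n}),$$
which is not scalar for large $L$. The rotations of such a matrix span all symmetric matrices, and their average is a positive multiple of $I$. So $I$ is a combination, with positive coefficients, of a finite spanning set of them. The claim follows after rescaling.\eop

\begin{Lemma}\label{hom}
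Let $O$ be a smooth domain and let $K',K''\geq 0$ be bounded, with $K''\in\mathcal C$ a.e. Along a sequence $h\to0$ there are domains $O_h$, obtained from $O$ by removing finitely many disjoint closed balls, such that
$S_{O_h,K'}\to S_{O,K'+K''}$.
The total area of the balls and their largest distance to ${\rm supp}\,K''$ tend to zero.

Moreover, for each divergence free $\phi\in C_c^\infty(O)$ there are $\phi_h\in V(O_h)$, supported within distance $h$ of ${\rm supp}\,\phi$, such that $\phi_h\rightharpoonup\phi$ in $H^1$ and
\begin{equation}\label{test}
\int\nabla v_h:\nabla\phi_h\to\int(\nabla v:\nabla\phi+K''v\cdot\phi)\quad\hbox{whenever }V(O_h)\ni v_h\rightharpoonup v\hbox{ in }H^1.
\end{equation}
\end{Lemma}

\pf By a diagonal argument we may assume that $K''$ has compact support in $O$. Write $K''=\sum\kappa_lM(T_l)$ with $\kappa_l\ge0$ and $\sum\kappa_l\le\Lambda$, and put $a^{n-2}=\Lambda h^n$. Choose distinct points $x_i\in h\mathbb Z^n$ and indices $l(i)$ such that
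$$a^{n-2}\sum_iM(T_{l(i)})\delta_{x_i}\rightharpoonup K''dx .$$
It suffices to use the right proportion of lattice points in each cube of side $\sqrt h$. Remove the sets $x_i+aT_{l(i)}$. Their total area is $O(a)$. For divergence free $\chi$, a cutoff and $\mathcal B$ give a divergence free field $E_i\chi$, equal to $\chi$ in $B(x_i,a)$ and supported in $B(x_i,2a)$, with
$$\|\nabla E_i\chi\|_2\le C\big\||\nabla\chi|+a^{-1}|\chi|\big\|_{L^2(B(x_i,2a))}.$$

{\it Convergence.} Truncate $W^{\phi(x_i)}((x-x_i)/a)$ in the same way between the radii $h/4$ and $h/2$, and call the result $W_i$. Outside the obstacle, $W_i$ solves the Stokes system with a force $g_i$ supported in this annulus. We have $|g_i|\le C$ and $\int g_i=-a^{n-2}M(T_{l(i)})\phi(x_i)$. Put
$$\phi_h=\phi-\sum_iW_i-\sum_iE_i(\phi-\phi(x_i)).$$
The last sum tends to zero in $H^1$. The first is bounded in $H^1$ and is $O(h)$ in $W^{1,1}$. Since $\int\nabla v_h:\nabla W_i=\int v_h\cdot g_i$ and $\sum g_i\rightharpoonup-K''\phi$ in $L^2$, we obtain \eqref{test}. Also $\phi_h\to\phi$ in $W^{1,q'}$, so the second condition of \eqref{crit} follows.

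{\it The uniform bound.} Let $v=S_{O_h,K'}F$ and $A=\|F\|_q+\|v\|_q$. Absorb $K'v$ into $F$, so that $\|F\|_q\le CA$. Then $v$ solves the Stokes system in $O$ with force $-\dv F+\sum f_i$, where $f_i\in H^{-1}$ is supported on the $i$-th obstacle. Set
$$v_i=\mathcal U*f_i,\qquad b_i=a^{1-n/2}\|\nabla v_i\|_{L^2(\R^n)},\qquad b=\max b_i.$$
For divergence free $\chi$ we have
\begin{equation}\label{pair}
\langle f_i,\chi\rangle=\int(\nabla v-F):\nabla E_i\chi=\int\nabla v_i:\nabla E_i\chi .
\end{equation}
The choice $\chi=v_i$ and Hardy's inequality give $\sum h^nb_i^2\le CA^2$. Taking for $\chi$ the columns of $\nabla^k\mathcal U(x-\cdot)$ gives
$$|\nabla^kv_i(x)|\le Cb_ih^n|x-x_i|^{2-n-k}\qquad\hbox{for }|x-x_i|\ge3a .$$
Thus $v_0=v-\sum v_i$ has boundary values bounded in $C^2$ by $CA$, and so $\|v_0\|_{W^{1,q}(O)}\le CA$. In any lattice cell, let $v'$ be the sum of the $v_i$ belonging to the other cells. Splitting this sum at distance $r>h$, we find
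$$|v'|+h|\nabla v'|\le Cr^2b+C_rA .$$
Since $\langle f_i,v\rangle=0$, we get from \eqref{pair} that
$$a^{n-2}b_i^2=-\langle f_i,v_0+v'\rangle\le Ca^{n-2}b_i(r^2b+C_rA).$$
Fixing $r$ small gives $b\le CA$. Hence $|v|\le CA$ outside the balls $B(x_i,3a)$. The field $v(x_i+a\,\cdot)$ is bounded by $CA$ in $H^1(B(0,4))$, so the local $W^{1,q}$ estimate up to $\partial T_l$ gives the same bound inside these balls. Finally $\|v\|_q$ is absorbed by interpolation between $L^2$ and $L^\infty$.\eop

The next lemma replaces a wall by friction.

\begin{Lemma}\label{wall}
Let $D\Subset\Omega_0$ be a smooth domain, $\Gamma=\partial D$ and $O=\Omega_0\setminus\Gamma$. Let $K$ be $\mathcal C$-valued with $|K|\le C/\dist(x,\Gamma)$. There are bounded $\mathcal C$-valued $K_h$, equal to $K$ outside shrinking neighborhoods of $\Gamma$, such that $S_{\Omega_0,K_h}\to S_{O,K}$.
\end{Lemma}

\pf We may erase $K$ near $\Gamma$. Let $v=S_\Lambda F$ solve the problem in $\Omega_0$ with the extra term $\Lambda\int_\Gamma v\cdot\phi$. The second condition of \eqref{crit} holds as $\Lambda\to\infty$, by the energy estimate.

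On $\Gamma$ we have $(I+\Lambda\mathcal S)v=v_0$. Here $\|v_0\|_{W^{1,q}(\Omega_0)}\le C(\|F\|_q+\|v\|_q)$, and $\mathcal S$ is the single layer operator of the Stokes Green tensor of $\Omega_0$. It is pseudodifferential of order $-1$. Its principal symbol $s$ is the normal integral of the symbol of $\mathcal U$, and is positive definite. The symbols $(I+\Lambda s)^{-1}$ and $\Lambda(I+\Lambda s)^{-1}$ are bounded in $S^0_{1,0}$ and $S^1_{1,0}$ respectively, uniformly in $\Lambda$. They give a uniformly bounded left parametrix with remainder uniformly of order $-1$. Hence
$$\|v\|_{W^{1-1/q,q}(\Gamma)}\le C(\|F\|_q+\|v\|_\infty).$$
The Dirichlet estimates on both sides of $\Gamma$, interpolation and the energy estimate give $\|v\|_{W^{1,q}}\le C\|F\|_q$. Thus $S_\Lambda\to S_{O,K}$. For fixed $\Lambda$, multiplication by $\frac\Lambda{2t}1_{\{\dist(x,\Gamma)<t\}}$ converges to the surface term in norm from $W_0^{1,q}$ to $W^{-1,q}$. A diagonal sequence completes the proof.\eop

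We need unique continuation for the Stokes system \cite{FL,Re,LUW}. It states that an $H^2_{loc}$ solution of
$$\Delta\phi+A\cdot\nabla\phi+B\phi+\nabla\pi=0,\qquad \dv\phi=0$$
in a connected open set, with $A,B\in L^\infty_{loc}$, vanishes identically if it vanishes in a ball.

\begin{Lemma}\label{pert}
Let $S=S_{O,K}$, $F\in L^q$, and let $\bar u\in L^{2q}$ satisfy $\bar u=S(F+\bar u\otimes\bar u)$. Suppose that $\bar u$ is locally Lipschitz in one component $O_1$ of $O$ and zero elsewhere. Let $\omega\subset O_1$ be a ball. If $S_h\to S$, then for small $h$ there are $F_h\in L^q$ and $v_h$ such that
$$v_h=S_h(F_h+v_h\otimes v_h),\qquad \dv(F_h-F)\in C_c^\infty(\omega),\qquad v_h\to\bar u\hbox{ in }L^{2q}.$$
\end{Lemma}

\pf The operator $Lv=v-S(\bar u\otimes v+v\otimes\bar u)$ is Fredholm on $L^{2q}$. Suppose that $\ell\in L^{(2q)'}$ annihilates its range, and also every $SH$ with $\dv H\in C_c^\infty(\omega)$. Let $\phi$ solve the Stokes problem with friction $K$ and force $\ell$, so that $\int\ell\cdot SH=\int H:\nabla\phi$. Then $\phi=0$ in $\omega$ and
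$$\ell_i=\bar u\cdot\nabla\phi_i+\partial_i(\bar u\cdot\phi)-\phi\cdot\partial_i\bar u .$$
Interior regularity and unique continuation give $\phi=0$ in $O_1$, so $\ell=0$. Hence $(v,H)\mapsto Lv-SH$ is onto when $H$ ranges over a suitable finite dimensional space. We seek $(v_h-\bar u,F_h-F)$ in the range of a bounded right inverse. The remaining terms are quadratic or of size $O(\|S_h-S\|)$, and the contraction principle applies.\eop

\section{Proof of Theorem \ref{main}}

In this section we assume Proposition \ref{model}, with $\alpha=\alpha_0/6$. By scaling we may take $D\Subset\Omega_0$. For a unit vector $e$ and any vector $d$, the symmetric matrix
\begin{equation}\label{mat}
d\otimes e+e\otimes d-(d\cdot e)\,e\otimes e
\end{equation}
sends $e$ to $d$ and has norm at most $3|d|$. So \eqref{angle} gives $g=-K_*u_*$ with $K_*=\frac{|g|}{|u_*|}(I+E)$ and $|E|\le\alpha_0/2$. Extend $u_*$ and $K_*$ by zero.

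A {\it state} is a triple $(O,K,u)$ with the following properties. The set $O\supset\Sigma$ is as in Section 2, and $K$ is $\mathcal C$-valued. The field $u\in H^1_0(O)$ is divergence free and vanishes outside the component containing $\Sigma$. Near $\Sigma$ we have $(K,u)=(K_*,u_*)$. Away from $\Sigma$ we have $|K|\le C/\dist(x,\partial O)$, $u\in L^{2q}$, and
\begin{equation}\label{brink}
-\Delta u+u\cdot\nabla u+Ku+\nabla\pi=0 .
\end{equation}
For example, $(\Omega_0\setminus\partial D,K_*,u_*)$ is a state. In every state $u\in W^{2,r}_{loc}(O\setminus\Sigma)$ for all finite $r$.

\begin{Lemma}\label{step}
Let $(O,K,u)$ be a state. Let $N'\Subset N\Subset O$ be tubular neighborhoods of $\Sigma$ on which $(K,u)=(K_*,u_*)$, and put $K^\circ=K1_{O\setminus N'}$. Suppose that $S_{O_h,K_h}\to S_{O,K^\circ}$, where $O_h\supset\overline N$ is a smooth domain and $K_h$ is bounded, $\mathcal C$-valued and equal to $K^\circ$ in $N$. Then for small $h$ there are states $(O_h,\widetilde K_h,u_h)$ such that $u_h-u\to0$ in $L^{2q}$ and
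$$(\widetilde K_h,u_h)=(K_*,u_*)\hbox{ in }N',\qquad \|\widetilde K_h-K_*\|_{L^\infty(N)}\to0,\qquad\widetilde K_h=K_h\hbox{ outside }N .$$
\end{Lemma}

\pf Take $Y_m$ supported in $N'$. Then $\bar u=u-Y_m$ satisfies $\bar u=S_{O,K^\circ}(F+\bar u\otimes\bar u)$ for some $F\in L^q$ with $\dv F$ supported in $\overline{N'}$. Apply Lemma \ref{pert} with $\omega\subset N'$. In the shell $N\setminus\overline{N'}$, both $v_h$ and $u_*$ solve \eqref{brink} with $K=K_*$. By interior estimates, $v_h\to u_*$ in $W^{2,r}_{loc}$ there, and the normalized pressures satisfy $\pi_h\to p_*$ in $W^{1,r}_{loc}$, for all finite $r$.

Let $\zeta$ pass from $0$ to $1$ inside the shell, and use $\mathcal B$ on a slightly smaller shell to set
$$u_h=u_*+\zeta(v_h-u_*)-\mathcal B\big(\nabla\zeta\cdot(v_h-u_*)\big).$$
The argument of $\mathcal B$ has mean zero, and the last term tends to zero in $C^2$. With the pressure $p_*+\zeta(\pi_h-p_*)$, the error in \eqref{brink} is supported in the shell and tends to zero in $L^\infty$. There $|u_h|$ and $|K_*|$ are bounded below. By \eqref{mat}, the error is cancelled by a uniformly small symmetric change of $K_*$, and the new matrix lies in $\mathcal C$.\eop

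\noindent{\bf Proof of Theorem \ref{main}.}
Lemmas \ref{wall} and \ref{step} give a state $(O_0,K_0,u_0)$ with $O_0=\Omega_0$. Given $(O_j,K_j,u_j)$, choose $N\subset\{\dist(x,\Sigma)<2^{-j-1}\}$. Apply Lemma \ref{hom} with
$$K''=K_j1_{\{\dist(x,\Sigma)>2^{-j}\}},\qquad K'=K_j^\circ-K'',$$
and then Lemma \ref{step}. For small $h$ we obtain $(O_{j+1},K_{j+1},u_{j+1})$, with $K_{j+1}=0$ where $\dist(x,\Sigma)>2^{-j}$. We can make $\sum\|u_{j+1}-u_j\|_{2q}$ and the total area of the balls as small as we wish, and make the balls accumulate only on $\Sigma$.

Two more conditions on $h$ will put the limit in $V(\Omega)$. For a state, let $\mathcal E(v)=\int(|\nabla v|^2+Kv\cdot v)$, and let $\mathcal E_*$ be this form for $K_*$. By (ii) and (iii), $\mathcal E_*(Y_m)\to0$. Choose closed tubular neighborhoods $N_m$ of $\Sigma$ on which $Y_m=u_*$, and define
$$d_m=\inf\{\mathcal E(u-\phi):\ \phi\in V(O\setminus N_m)\}.$$
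If the state agrees with $(K_*,u_*)$ near ${\rm supp}\,Y_m$, the choice $\phi=u-Y_m$ gives $d_m\le\mathcal E_*(Y_m)$.

Consider one step, from $u$ to $u_h$. Testing the equation with $u_h-Y$, where $Y=Y_m$ is supported in $N'$, gives
$$\mathcal E_h(u_h)=\int u_h\otimes u_h:\nabla(u_h-Y)+\mathcal E_*(u_*,Y).$$
Hence $u_h\rightharpoonup u$ in $H^1$ and $\mathcal E_h(u_h)\to\mathcal E(u)$. Now fix any $m$ and a divergence free $\phi\in C_c^\infty(O\setminus N_m)$. By \eqref{test} with $v_h=\phi_h$ we have $\mathcal E_h(\phi_h)\to\mathcal E(\phi)$. Also $\mathcal E_h(u_h,\phi_h)=\int u_h\otimes u_h:\nabla\phi_h\to\mathcal E(u,\phi)$. So the upper limit of the new $d_m$ is at most the old one. Only finitely many $Y_m$ are not supported in $N'$. We can therefore choose $h$ at each step so that, for a fixed $m_0$ and for all the states,
\begin{equation}\label{inv}
\mathcal E(u_j)\le C,\qquad d_m<\mathcal E_*(Y_m)+1/m\quad\hbox{for all }m\ge m_0 .
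\end{equation}

Let $u=\lim u_j$. The convergence is weak in $H^1(\Omega_0)$ and strong in $L^{2q}$ away from $\Sigma$. We have $u\ne0$, because $u-u_0$ is as small as we wish in $L^{2q}$. For fixed $m$ and large $j$, $O_j\setminus N_m=\Omega\setminus N_m$. Taking weak limits in \eqref{inv}, we find $\phi_m\in V(\Omega\setminus N_m)$ with $\|\nabla(u-\phi_m)\|_2^2\le\mathcal E_*(Y_m)+1/m$. Thus $u\in V(\Omega)$.

The supports of $K_j$ shrink to $\Sigma$, so $u$ is a weak solution of \eqref{SNS} with $f=0$. Since $2q>n$, the Stokes estimates show that $u$ is smooth in $\overline\Omega\setminus\Sigma$. If $u$ were in $L^4$, testing with $u$ would give $u=0$.\eop

\section{Proof of Proposition \ref{model} for $n=5$}

Write $x=(y,z)\in\R^4\times\R$, $\rho=|y|$, $\hat y=y/\rho$, $s=\rho^4/4$ and $u=(v,w)$. Here $\Sigma=\{0\}$. A stream function $\psi$ defines the divergence free field
\begin{equation}\label{stream}
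w=\partial_s\psi,\qquad v=-\rho^{-3}\partial_z\psi\,\hat y .
\end{equation}
In a slender jet with pressure $P(z)$, the main part of $g$ is the axial term
$$\G=w\partial_zw+v\cdot\nabla_yw+P'-\nu\Delta_yw .$$
We first construct one stage of the jet with $\G<0$, in units adapted to that stage.

\subsection{Profiles}

Let $\ep$ be small, $\ep^4\le\nu\le2\ep^4$ and $3<\lambda<4$. A function is {\it tame} if it is bounded by $\ep^{-C}$, together with the finitely many derivatives that we use. These exponents $C$ never depend on $\ep$ or $\lambda$.

We consider two cases. In the first, $l=2$ and the flux is $\Psi=z^\lambda$, so fluid enters through the edge of the jet. In the second, $l=1$ and $\Psi$ is constant, so the edge is a wall. Always $1/2\le\Psi\le2$. A {\it profile} is a pair of smooth functions $a(t,z)>0$ and $P(z)$, $0\le t\le1$, with $a$, $1/a$ and $P$ tame. It defines a flow \eqref{stream} by
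$$\psi=\Psi(1-t^{l+1}),\qquad w=t^la,\qquad s=(l+1)\Psi\int_t^1\frac{dt'}{a(t',z)} .$$
This flow is smooth and tame up to the edge $t=0$, which we write as $\rho=R(z)$. Regarding the head $\theta=P+w^2/2$ as a function of $(\psi,z)$, we have
\begin{equation}\label{mises}
\G=\theta_z-\nu\Delta_yw,\qquad\Delta_yw=w\rho^6\theta_{\psi\psi}+6\rho^2\theta_\psi .
\end{equation}
A flow is a {\it subsolution} if $\G\le-\ep^5$.

\begin{Lemma}\label{glue}
Let two subsolution profiles with the same $l$ and $\Psi$ be given on $[z_0,z_0+\ep^C]$. Suppose that their heads satisfy $\theta_1\le\theta_0-\ep^2$ at $z_0$ for all $\psi$. Then a subsolution profile passes from the first to the second on $[z_0,z_0+\ell]$, where $\ell$ is any sufficiently high power of $\ep$.
\end{Lemma}

\pf Let $\chi$ be the function $1/(1+\exp(\frac1r-\frac1{1-r}))$ of $r=(z-z_0)/\ell$. Then $\chi'\ge\chi(1-\chi)/\ell$. Interpolate $P$ and $a^2$, and hence $\theta$, with the weights $1-\chi$ and $\chi$. At fixed $(t,z)$, the term $\Delta_yw$ is a tame function of the number $\chi$. Therefore
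$$\G\le(1-\chi)\G_0+\chi\G_1-\tfrac12\ep^2\chi'+\ep^{-C}\chi(1-\chi),$$
with $C$ independent of $\ell$. The claim follows.\eop

The next lemma converts speed into pressure. Fix a smooth function $f$ on $[0,\infty)$ with a zero of order exactly $l$ at $0$, with $f''(0)>0$ and $f'>0$ on $(0,\infty)$, and with $f(\eta)=1-e^{-\eta}$ for large $\eta$. Let $F(\eta)=\int_0^\eta f$. Given $U_1,\mu_1>0$, tame together with their reciprocals, the {\it diffuser} starting at $z_0$ is the profile
\begin{gather*}
w=Uf(\eta),\qquad\psi=\Psi-\mu F(\eta),\qquad (P+U^2/2)'=-\ep^5,\\
U=U_1e^{-\beta\tau},\qquad\mu=\mu_1e^{\gamma\tau},\qquad\tau'=\nu U^{-1/2}\mu^{-2},\qquad\tau(z_0)=0.
\end{gather*}

\begin{Lemma}\label{diff}
There are absolute constants $\beta,\gamma>0$ such that the diffuser is a subsolution as long as $U\ge1/3$, $\mu\le\beta$ and $\Psi'\le\beta\mu\tau'$.
\end{Lemma}

\pf We have $\partial_s\eta=-U/\mu$. With $b=(4sU)^{1/2}$, a computation gives
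$$\frac{\G+\ep^5}{U^2\tau'}=\beta(1-f^2)+\Big(\frac{\Psi'}{\mu\tau'}+6b\mu-\gamma F\Big)f'-b^3f'' .$$
Since $\eta-C\le F\le\eta$, we have $\Psi-\mu\eta\le sU\le\Psi+C\mu$. For $\beta\le1/4$ this gives $b\le C$, and $b\ge1$ when $\eta\le1$. Choose $\eta_0\le1$ with $f''\ge f''(0)/2$ on $[0,\eta_0]$. On this interval the right side is at most $C\beta-f''(0)/2$. For $\eta\ge\eta_0$ we have $1-f^2+|f''|\le Cf'$, so it is at most $(C-\gamma F(\eta_0))f'$. Take $\beta$ small and $\gamma$ large.\eop

\subsection{One stage}

Here $l=2$. Put $\mu_1=\ep^{7+\gamma/\beta}$ and $\mu_0=\ep^2\mu_1$.

\medskip\noindent{\bf Step 1: the intake.} Let $h$ decrease from $1$ on $\psi\le1-2\ep$ to $0$ on $\psi\ge1-\ep$, with $|h^{(k)}|\le C_k\ep^{-k}$. For $1-\ep/2\le\Psi\le2$ set
\begin{equation}\label{intake}
P=-\ep z,\qquad\theta=-\ep z+h(\psi)^4+\tfrac12\ep^2t^4 .
\end{equation}
Then $\theta_z=-\ep+O(\ep^2)$. Since $w$ decreases in $\psi$ and $w\ge\ep t^2$, we have $s\le2/w$ and $s\le6/\ep$. Also $h^2\le w$, and $t^3\ge\ep/4$ on the support of $h$. Inserting these bounds into \eqref{mises} gives $|\Delta_yw|\le C\ep^{-2}$. Hence $\G=-\ep+O(\ep^2)$.

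\medskip\noindent{\bf Step 2: the throat.} Let $\Psi(z_0)=2-\ep$, $U_0=\ep^{-1/2}$ and $\xi=U_0s$. Take a smooth nondecreasing $f_0(\eta)$, equal to $\eta^2$ near $0$ and to $1$ for $\eta\ge1$. For $i=0,1$ define
$$w_i=\Big(U_0+\frac{e_i(\xi)-\ep\xi}{U_0}\Big)f_0\Big(\frac{\Xi(z)-\xi}{\mu_0}\Big),\qquad0\le\xi\le\Xi(z).$$
The functions $e_i$ are tame and nonincreasing. We take $e_0=1$ for $\xi\le1-5\ep$ and $e_0=0$ for $\xi\ge1-4\ep$. The condition $\int w_0\,ds=\Psi(z)$ determines $\Xi(z)=2+O(\ep)$. Put $\Xi_0=\Xi(z_0)$. We take $e_1$ equal to $1$ on $[0,\ep]$, constant on $[2\ep,\Xi_0-4\mu_0]$, and zero for $\xi\ge\Xi_0-3\mu_0$, with $\int e_1=\int e_0$. The constant value is then $1/2+O(\ep)$.

The difference $e_0-e_1$ changes sign once. So the stream functions satisfy $\psi_0\ge\psi_1$, with equality outside $\ep\le\xi\le\Xi_0-3\mu_0$. On $[z_0,z_0+\ell]$, where $\ell\ll\mu_0$ is a power of $\ep$, set
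$$P=-\tfrac12U_0^2-4\ep-\ep(z-z_0)/\ell .$$
At $z_0$ the head of $w_0$ is at most $e_0-3\ep$, and $h=1$ where $e_0\ne0$. So this head lies below \eqref{intake} by at least $\ep$. The head of $w_1$ satisfies
\begin{equation}\label{mixed}
\theta\ge\tfrac12-C_1\ep\quad\hbox{if }\Psi-\psi\ge6\mu_0,\qquad\qquad\theta\ge-\tfrac12U_0^2-5\ep\quad\hbox{everywhere},
\end{equation}
with an absolute constant $C_1$.

\begin{Lemma}\label{mix}
If $\ell$ is a sufficiently high power of $\ep$, there is a tame divergence free subsolution on $[z_0,z_0+\ell]$ with this pressure which equals the profile $w_0$ on the first tenth of the interval and the profile $w_1$ on the last tenth. It agrees with both for $\xi\ge\Xi_0-2\mu_0$, and has $w\ge U_0/2$ elsewhere.
\end{Lemma}

\pf Let $\chi_1+\chi_2=1$ be a partition of unity on $S^3$, with $\hat y_i\ne\pm1$ on ${\rm supp}\,\chi_i$. Let $r_1(z),r_2(z)$ increase from $0$ to $1$ on two separated subintervals of the middle half of the interval. Put
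$$\varsigma=\chi_1(\hat y)r_1+\chi_2(\hat y)r_2,\qquad\bar\psi=\psi_0+\varsigma(\psi_1-\psi_0).$$
With $\hat y$ as a parameter, \eqref{stream} defines a divergence free field $(\bar v\hat y,\bar w)$. In the core $\xi\le\Xi_0-2\mu_0$ we have $\bar v=\rho^{-3}\varsigma_z(\psi_0-\psi_1)\ge0$. There also $\bar w_\rho\le-\ep^C$ when $\xi\ge\ep/2$. Define $A=\bar w\bar v/|\bar w_\rho|$ in the core and $A=0$ elsewhere. In the core, $\dv_y(A\bar w_\rho\hat y)=\bar w\bar w_z-\bar v\bar w_\rho$, so
$$\bar\G-\dv_y(A\bar w_\rho\hat y)=P'+2\bar v\bar w_\rho-\nu\Delta_y\bar w\le-\ep/\ell+\ep^{-C},$$
with $C$ independent of $\ell$. The same bound holds outside the core. Fix $\ell$ so that it is at most $-1$.

We now create the diffusivity $A$ by stirring, separately on the two subintervals. On the $i$-th one let $\varphi=\hat y_i$, so that $\hat y\cdot\nabla\varphi=0$. Take a tame cutoff $\zeta(y,z)$, equal to $1$ on that part of ${\rm supp}\,A$ and supported in the core, where $\xi>\ep/2$ and $\nabla\varphi\ne0$. Let $\tilde A=\zeta^2(A+\ep^{C'})$, with $C'$ so large that $\bar\G-\dv_y(\tilde A\bar w_\rho\hat y)\le-1/2$. The functions
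$$b=\zeta|\nabla\varphi|\sqrt{2\nu(A+\ep^{C'})},\qquad m=-\frac{b\bar w_\rho}{\nu|\nabla\varphi|^2},\qquad X=\frac{\nabla\varphi}{|\nabla\varphi|^2}$$
are tame on ${\rm supp}\,\zeta$. For large $N$ and $\vartheta=N\varphi$ put
\begin{gather*}
\tilde v_k=\sum_j\partial_{y_j}\big[b\sin\vartheta\,(\hat y_kX_j-\hat y_jX_k)\big],\qquad Z=\big(N^{-2}m\sin\vartheta+N^{-3}m_1(y,z,\vartheta)\big)X,\\
v=\bar v\hat y+\tilde v-\partial_zZ,\qquad w=\bar w+\dv_yZ ,
\end{gather*}
where $m_1$ is periodic in $\vartheta$. This field is divergence free, and
$$\tilde v=Nb\cos\vartheta\,\hat y+O(1),\qquad w=\bar w+N^{-1}m\cos\vartheta+N^{-2}m_2+O(N^{-3}).$$
Here $m_2=\dv_y(mX)\sin\vartheta+\partial_\vartheta m_1$ can be any periodic function with mean zero.

Expand $\G$ in powers of $N$. The coefficient of $N$ is $(b\bar w_\rho+\nu|\nabla\varphi|^2m)\cos\vartheta=0$. Writing $\tilde v\cdot\nabla(w-\bar w)=\dv_y((w-\bar w)\tilde v)$, we see that the term of order one has $\vartheta$-mean
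$$\bar\G+\tfrac12\dv_y(bm\hat y)=\bar\G-\dv_y(\tilde A\bar w_\rho\hat y)\le-\tfrac12 .$$
Its oscillating part is $-\nu|\nabla\varphi|^2\partial_\vartheta^2m_2$ plus a trigonometric polynomial which does not involve $m_2$ and is supported in ${\rm supp}\,\zeta$. Choose $m_2$ to cancel it. The remainder is at most $\ep^{-C}/N$, and we take for $N$ a high power of $1/\ep$.\eop

\noindent{\bf Step 3: the diffuser.} In the last tenth of the throat, start a diffuser with the above $\mu_1$ and with
$$P=-\tfrac12U_0^2-7\ep,\qquad P+\tfrac12U_1^2=\tfrac12-(C_1+1)\ep .$$
Where $\Psi-\psi\le6\mu_0$ we have $F\le6\ep^2$, hence $U_1^2f^2\le C\ep^{5/3}$. So the head lies below \eqref{mixed} by at least $\ep$. While $U\ge1/3$ we have $\mu\le\ep^6$, $\mu\tau'\ge\ep^{-1}$ and $\tau\le C|\log\ep|$. Thus Lemma \ref{diff} applies, and the length is at most $\ep^6$. Stop when $P=-\ep/4$, at which point $U=1+O(\ep)$. Then
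\begin{equation}\label{out}
\theta\ge\tfrac12-(C_1+2)\ep\quad\hbox{if }\Psi-\psi\ge\ep,\qquad\qquad\theta\ge-\ep/4\quad\hbox{everywhere}.
\end{equation}
Lemma \ref{glue} joins the three steps into one subsolution. The part after $z_0$ has length less than $\ep^2$.

\subsection{The infinite jet and the flow around it}

Let $C_*=C_1+3$. For $j\ge J$, with $J$ large, set
$$Q_j=2^{-j},\quad z_j=Q_j^{1/\lambda},\quad\ep_j=z_j^{(4-\lambda)/16},\quad k_j=2^j\prod_{i>j}(1-2C_*\ep_i),\quad\delta_j^4=Q_jk_j^{-1/2}.$$
In stage $j$ we measure $y,z,\psi,w,P$ in the units $\delta_j,z_j,Q_j,k_j^{1/2},k_j$. The viscosity $1$ becomes $\nu=z_jk_j^{-1/2}\delta_j^{-2}\in[\ep_j^4,2\ep_j^4]$. So we can use the stage above with $\ep=\ep_j$.

We have $k_{j-1}/k_j=\frac12-C_*\ep$ and $\ep\le\ep_{j-1}\le2\ep$. In the units of stage $j$, the intake of stage $j-1$ is defined from $\Psi=2-\ep$ onwards. Its head is at most $\frac12-C_*\ep$ everywhere, and at most $-\ep/3$ for $\psi\ge2-2\ep$. By \eqref{out}, Lemma \ref{glue} joins the two stages. We obtain a jet $\{\rho\le R(z)\}$ issuing from the origin, with flux $z^\lambda$ and with $P\le-\ep_jk_j/5$ in stage $j$.

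From now on we use the original variables. Write $X\preceq Y$ if $|X|\le C'|x|^{-C(4-\lambda)}|Y|$ with $C$ independent of $\lambda$, and $X\asymp Y$ if also $Y\preceq X$. Tame factors are absorbed in this notation. {\it We fix $\lambda$ so close to $4$ that $X\preceq|x|^{1/2}Y$ implies $X=o(Y)$ in the finitely many cases below, and then take $J$ large.} In the jet,
$$R\asymp z^{3/2},\qquad w\asymp t^2z^{-2},\qquad v\preceq z^{-3/2},\qquad P\asymp z^{-4},\qquad\G\asymp z^{-5},$$
where $t$ may be read as $1$ in the stirred regions. A $y$-derivative costs a factor $z^{-3/2}$ and a $z$-derivative costs $z^{-1}$. Hence, with the pressure $P$, we have $g-\G e_z\preceq z^{-9/2}$. This gives \eqref{angle} except near the edge, where the flow turns.

\medskip\noindent{\bf The edge.} Let $c=\alpha/8$. Take a smooth $\Phi$ with $0\le\Phi(r)\le1/(r+c)$, with equality on the right for $r\le1/c$, and with $\Phi=0$ for $r\ge2/c$. In the jet set
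$$p_*=P+\varpi,\qquad\varpi=\int_0^\rho|\G|\,\Phi(w/|v|)\,d\rho' .$$
The integrand is supported where $t\preceq z^{1/4}$, a layer of width $\preceq z^{7/4}$. There the flow is axisymmetric, $v=-(1+o(1))\lambda z^{\lambda-1}\rho^{-3}\hat y$, and $\partial_z(w/|v|)\preceq z^{-5/4}$. Thus $\varpi\preceq z^{-13/4}$, $\partial_z\varpi\preceq z^{-9/2}$, and
$$-g=|\G|\big(e_z-\Phi(r)\hat y+o(1)\big),\qquad r=w/|v| .$$
If $r\le1/c$, the main term points along $(r+c)e_z-\hat y$, while $u$ points along $re_z-\hat y$. If $r\ge1/c$, both are within the angle $c$ of $e_z$. So \eqref{angle} holds in the whole jet, with $\alpha/2$ in place of $\alpha$.

\medskip\noindent{\bf The outer flow.} Let $\omega$ be the angle between $x$ and $e_z$. Choose a smooth $H$ with $H'<0$ on $(0,\pi)$, equal to $\cos^\lambda\omega$ for $\omega\le\pi/4$ and to a positive multiple of $\sin^4\omega$ near $\pi$. Outside the jet put $\psi=|x|^\lambda H(\omega)$. In the cone $\rho\le z$ this equals $z^\lambda$. Inside the jet $z^\lambda-\psi$ vanishes to third order at the edge, so the velocity is $C^{1,1}$ across the edge. It has no zeros.

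Let $\mathcal N=|x|\exp(-\lambda\int H/H'\,d\omega)$, normalized to equal $\rho$ in the cone. It is smooth off the positive axis, and $\nabla\mathcal N$ is a positive multiple of $-u$. Outside the jet set
$$p_*=-\mathcal N^{-7/3}+\Pi(z)\,(2-\rho/R(z))_+ ,$$
where the last term is present only for $z>0$, and $\Pi$ makes $p_*$ continuous. Since $R^{-7/3}\preceq z^{-7/2}$, we have $\Pi=(1+o(1))P<0$. Where it is nonzero, the gradient of the last term therefore has the direction $\hat y+o(1)$, and $\hat y$ is the direction of $-u$.

In the cone, $|u|=\lambda z^{\lambda-1}\rho^{-3}$ and $|\nabla^ku|\le C|u|\rho^{-k}$. For $\rho\ge R$,
\begin{equation}\label{dom}
\frac{|u|^2\rho^{-1}+|u|\rho^{-2}}{|\nabla p_*|}\preceq z^6\rho^{-11/3}+z^3\rho^{-5/3}\preceq z^{1/2}.
\end{equation}
Outside the cone the corresponding ratio, with $|x|$ in place of $\rho$, is $\preceq|x|^{4/3}$. So $g=\nabla p_*+o(|\nabla p_*|)$, and \eqref{angle} holds near the origin.

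\subsection{Closing the circuit}

We end the jet during the intake of stage $J$. In the next two paragraphs we use the units of that stage.

\medskip\noindent{\bf The wall.} Let $c_0$ be a small absolute constant. Let $\Theta$ be smooth, with $\Theta(\psi)=\psi$ for $\psi\le1+c_0/2$, with $\Theta'>0$ for $\psi<1+c_0$, and with a simple zero of $\Theta'$ at $1+c_0$. Keep only the region $\psi<1+c_0$, which includes all the stages $j>J$. Replace $\psi$ by $\Theta(\psi)$ and leave the pressure unchanged. The velocity keeps its direction and now vanishes to first order on the boundary.

The change affects only the outer flow and the part of the intake where $h=0$. There $g=\nabla p_*+o(|\nabla p_*|)$ both before and after the change, by \eqref{dom} and by the bounds of Step 1. So \eqref{angle} persists. To make the boundary $C^\infty$, we first mollify $\psi$ near the set where the surface $\psi=1+c_0$ crosses the edge. This changes $u$ little in $C^1$ and preserves the bound for $\Delta u$.

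\medskip\noindent{\bf The last diffuser.} Near the section $z^\lambda=1+2c_0$, the flow is a subsolution profile with $l=1$ and $\Psi=\Theta(1+c_0)$, and $\varpi=0$. Its head is at least $1-2\ep$ for $\Psi-\psi\ge2c_0$, and at least $-2\ep$ everywhere. Start a diffuser with $P=-1$, $U_1^2=3$ and $\mu_1=\beta6^{-\gamma/\beta}$. Its head is at most $1/2$. If $c_0$ is small, it is at most $-1/2$ for $\Psi-\psi\le2c_0$. So Lemmas \ref{glue} and \ref{diff} apply. After a length $O(\ep^{-4})$ we reach $U=1/2$ and $P=3/8-O(\ep)$. Use Lemma \ref{glue} once more to pass to the profile $a\equiv\ep$, with a steeply decreasing pressure starting from $1/4$, and stop while $P\ge1/5$. In this part $v/w$ is tame. In the original variables both $u$ and $-g$ therefore have the direction $e_z+o(1)$.

\medskip\noindent{\bf The return pipe.} In the original variables, the fluid now leaves through a pipe of radius $R_0$ comparable to $\ep_J^{-1/4}\delta_J$, at a pressure of at least $k_J/5$. This pressure drives it back to the negative axis. We let $p_*$ be a decreasing function of arclength along the pipe. Then \eqref{angle} holds if the streamlines make an angle at most $\alpha/2$ with the axis of the pipe, and if $|\Delta u|+|u||\nabla u|=o(|\nabla p_*|)$.

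First widen the pipe to a radius comparable to $z_J$, keeping $\psi$ a fixed function of $\rho/R$. We use a small fixed slope, with the two corners of $R(z)$ smoothed on the scale $R$. Here $|\Delta u|+|u||\nabla u|\le C(Q_J^2R^{-9}+Q_JR^{-6})$. Take $-\partial_zp_*$ to be $\ep_J^{-1}$ times this bound. The pressure drops by at most
$$C\ep_J^{-1}(Q_J^2R_0^{-8}+Q_JR_0^{-5})=O(\ep_Jk_J).$$

Next, after dividing $x$ by $z_J$ and $\psi$ by $Q_J$, the outer flow in $z<0$ does not depend on $J$. It fills a tube around the negative axis, and its streamlines are asymptotically parallel to this axis. Fix $L$ large. Beyond $z=-2Lz_J$, straighten the tube by replacing $\psi(\rho,z)$ with $\psi(\rho,\tilde z(z))$, where $0\le\tilde z'\le1$ and $\tilde z$ is eventually constant. We choose the final radius of the widened pipe to be that of the straightened tube. A slow linear interpolation of stream functions makes the two axial profiles equal. Join the two ends along a smooth embedded plane curve of small curvature which avoids the rest of the flow. Along it set $u=w(\rho)T$, where $T$ is the unit tangent and $\rho$ is the distance to the curve. This field is divergence free and parallel to the gradient of arclength.

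These last pieces have length $\preceq z_J$, and on them $|\Delta u|+|u||\nabla u|\preceq z_J^{-2}$. Let the pressure decrease linearly along them, from its value after the widening to $0$ at $z=-Lz_J$. Its gradient is $\asymp z_J^{-5}$. Add the outer pressure $-\mathcal N^{-7/3}$, cut off in $-2Lz_J<z<-Lz_J$; its gradient is only $O(z_J^{-10/3})$ there. We have obtained a smooth solid torus $D$ and a pair $(u_*,p_*)$ satisfying (i).

\subsection{The energy and the cutoffs}

Let $\mathcal M$ be positive, smooth away from $0$, axisymmetric, homogeneous of degree one, and equal to $z$ in the cone $\rho\le z$. The shell $A_j=\{1.05z_j\le\mathcal M\le1.1z_j\}$ meets the jet only in the intake of stage $j$. Multiply the definition of $g$ by $u_*$ and integrate over $D\cap\{\mathcal M>1.1z_j\}$. This gives
$$\int(|\nabla u_*|^2-g\cdot u_*)\le\int_{\{\mathcal M=1.1z_j\}}\Big(\big|p_*+\tfrac12|u_*|^2\big|\,|u_*\cdot{\bf n}|+|u_*||\nabla u_*|\Big).$$
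In the jet, the first term contributes at most $Ck_jQ_j\le C$, and the second contributes $\preceq z_j^{1/2}$. In the rest of the cone $u_*\cdot{\bf n}=0$, and the second term contributes $\preceq z_j^{3/2}$. Outside the cone both contributions are $\preceq z_j^{5/3}$. Since $-g\cdot u_*\ge|g||u_*|/2$, letting $j\to\infty$ proves (ii). Also $u_*\preceq|x|^{-2}$, so $u_*\in L^2$. A point has zero capacity, so $u_*\in H^1_0(D)$ and $\dv u_*=0$ in $D$.

For (iii), let $\chi_j$ be a fixed cutoff function of $\mathcal M/z_j$ which passes from $1$ to $0$ in $A_j$. Let $Y_j$ be $u_*$ inside the shell, zero outside it, and the field with stream function $\chi_j\psi$ in it. Then $Y_j=\chi_ju_*+b_j$, where $|b_j|=\psi|\nabla\chi_j|\rho^{-3}$.

Outside the jet, homogeneity gives $|b_j|+\rho|\nabla b_j|\le C|u_*|$. In the jet, $|b_j|\le C|v|$ when $t\le z^{1/8}$. When $t\ge z^{1/8}$ we have $b_j\preceq z^{1/4}w$, so $|b_j|\le w$ for $\lambda$ close to $4$. The integral of $|\nabla b_j|^2$ over the jet is $\preceq z_j$. Finally, $\int|u_*|^2\rho^{-2}<\infty$ by Hardy's inequality in $\R^4$. Hence $\|\nabla Y_j\|_2\to0$, and the case $n=5$ is proved.\eop

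\section{Proof of Proposition \ref{model} for $n\ge6$}

Take the five dimensional flow with $\alpha/2$ in place of $\alpha$. It satisfies
\begin{equation}\label{extra}
|x|\big(|\Delta u_*|+|u_*\cdot\nabla u_*|\big)+|u_*|^2+|\nabla u_*|+|u_*|\le C|g|\quad\hbox{a.e. in }D .
\end{equation}
Indeed, in the jet the left side is $\preceq z^{-4}$, while $g\asymp z^{-5}$. In the outer flow \eqref{extra} follows from \eqref{dom} and its analogue outside the cone. Away from the origin it follows from (i).

We revolve this flow about a distant axis. Use coordinates $(X,x_2,\dots,x_5)\in\R^{n-4}\times\R^4$ and put $x_1=|X|-L$, with $L$ large. Direct the first component of $u_*$ along $X/|X|$, multiply the field by $(L/|X|)^{n-5}$, and keep the pressure. The new field is divergence free in the smooth domain obtained by revolving $D$. Its singular set is the sphere $\Sigma=\{|X|=L,\ x_2=\dots=x_5=0\}$.

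The multiplier is $1+O(|x_1|/L)$, and its derivatives and all curvature terms are $O(1/L)$. So the new residual differs from $g$ by at most $C/L$ times the left side of \eqref{extra}, that is, by at most $C|g|/L$. For large $L$ this gives (i) and (ii). The same operation applied to $Y_m$ gives (iii). This completes the proof of Proposition \ref{model}, and hence of Theorems \ref{main} and \ref{time}.\eop

\end{document}
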